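\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\g}{{\mathfrak{g}}}

\begin{document}

\title{The generic rigidity of frameworks in analytic normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05B35, 52A21.\\
Key words and phrases: rigidity, normed space, sparse graph, tangent vector field}

\maketitle

\begin{abstract}
A rank formula is obtained for the rigidity matroid of an analytic normed space of any finite dimension. It shows that the matroid depends only on the polynomial vector fields which are tangent to the unit sphere. Counting characterisations of minimal rigidity follow in all dimensions. The minimally rigid graphs are the $(d,d)$-tight graphs if there are no such fields, and the $(d,d+1)$-tight graphs in a complex normed space whose only such fields are the multiples of $iz$. In complex $\ell_p^n$, with $p$ not an even integer, they are the $(2n,3n)$-tight graphs.
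\end{abstract}

\section{Introduction}

A minimally rigid graph must satisfy Maxwell's counting condition, and a central problem of rigidity theory is to determine when the count is sufficient. It is so in the Euclidean plane, by the theorem of Pollaczek-Geiringer and Laman \cite{lam}. In Euclidean $3$-space it is so for triangulated spheres and, as Cruickshank, Kitson and Power \cite{ckp} showed, for triangulated tori with a single hole, but it fails for tori with two holes. The general $3$-dimensional problem has recently been solved by Jackson and Tanigawa \cite{jt}, building on \cite{cjt}, with a formula which is more intricate than a count.

The same problem may be posed for any norm. Kitson and Power \cite{kp} showed that in the planes $\ell_p^2$, $p\neq 2$, the minimally rigid graphs are the $(2,2)$-tight graphs, and Dewar \cite{dew} extended this to all non-Euclidean planes. The corresponding statement for $\ell_p^d$ is a conjecture. Dewar, Kitson and Nixon \cite{dkn} verified it for several families of graphs, and Sugiyama and Tanigawa \cite{st} relate $\ell_p$-rigidity to secant varieties. Dewar and Kitson \cite{dk} characterised minimal rigidity in certain cylindrical spaces of low dimension by means of matroid unions. Analytic norms in the plane were studied by Dewar, Hewetson and Nixon \cite{dhn}.

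We treat here all analytic norms in all dimensions, and we identify what it is in a norm that can cause the count to fail. Let $X$ be a real normed space of dimension $d\geq 2$. A \emph{tangent field} is a polynomial vector field on $X$ which is tangent to the spheres about the origin. For an edge set $F$ let $\tau_X(F)$ be the generic rank of the linear system, in the velocities $u_v\in X$, which requires $u_v-u_w$ to lie in the span of the values of the tangent fields at $p_v-p_w$, for each edge $vw\in F$. The matrix of this system, which we call the \emph{envelope matrix}, has polynomial entries and a fixed number $k\leq d$ of rows for each edge. Precise definitions are in Section 2.

The main theorem is as follows.

\begin{thm}\label{t:main}
Let $X$ be a normed space whose norm is real analytic away from the origin, and let $G=(V,E)$ be a finite simple graph. Then the following are equivalent.
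\begin{enumerate}[(i)]
\item $G$ is independent in $X$.
\item $|F|\leq \tau_X(F)$ for every $F\subseteq E$.
\item One row of the envelope matrix can be selected for each edge so that the selected rows are linearly independent.
\end{enumerate}
Moreover, the maximum rank of a rigidity matrix for $G$ in $X$ is
\begin{equation}\label{e:rank}
r_X(G)=\min_{F\subseteq E}\,\big(|E\setminus F|+\tau_X(F)\big).
\end{equation}
\end{thm}

Thus every dependency between the bars of a generic framework has an algebraic origin, however transcendental the norm may be. The proof uses only the Taylor series of the norm at a single point, and so it also applies to many norms which are not analytic. Say that a polynomial vector field is \emph{formally tangent} at $z_0$ if it annihilates the Taylor series at $z_0$.

\begin{thm}\label{t:counts}
Let $G$ be a finite simple graph with at least two vertices and let $X$ be a normed space, of real dimension $d\geq2$, whose norm is $C^\infty$ near a point $z_0\neq 0$.
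\begin{enumerate}[(a)]
\item If no nonzero polynomial vector field is formally tangent at $z_0$, then $G$ is minimally rigid in $X$ if and only if it is $(d,d)$-tight.
\item If $X$ is a complex normed space and the only polynomial vector fields which are formally tangent at $z_0$ are the multiples of $z\mapsto iz$, then $G$ is minimally rigid in $X$ if and only if it is $(d,d+1)$-tight.
\item If $X=\ell_p^n(\bC)$, where $1\leq p<\infty$ and $p$ is not an even integer, then $G$ is minimally rigid in $X$ if and only if it is $(2n,3n)$-tight.
\end{enumerate}
\end{thm}

For $X=\bC$ both (b) and (c) reduce to Laman's count. The hypotheses of (a) and (b) are easy to test and they rarely fail. For example, (a) applies to every subspace of a real space $\ell_p^m$ with $p$ not an integer. We do not, however, settle the $\ell_p^d$ conjecture for integer $p$. The norms for which the method gives no counting theorem are discussed at the end of the paper.

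In Section 2 we define tangent fields and the envelope matrix, and we obtain the upper bound in \eqref{e:rank}. In Section 3 we prove the key lemma, Lemma \ref{l:key}, which says that the non-algebraic part of the direction of one bar is linearly independent of everything determined by the other bars. Its proof lets the two ends of a bar come together. This device is familiar from Whiteley's proof of the vertex splitting theorem \cite{whi-split}, although here it is used to all orders. In Section 4 we combine the key lemma with Rado's transversal theorem to prove Theorem \ref{t:main}. The use of Rado's theorem for generically chosen constraints is classical; see Lov\'asz \cite{lov}. In Section 5 we compute the tangent fields for some explicit families of norms, and in Section 6 we prove Theorem \ref{t:counts}.

\section{Frameworks and tangent fields}

Throughout, $X$ is a real normed space of dimension $d\geq 2$, with norm $f$, and $G=(V,E)$ is a finite simple graph. We identify $X$ with $\bR^d$ by a choice of basis. The derivative $Df(z)$ is a covector, that is, a row vector.

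\subsection{Frameworks}
A placement $p:V\to X$ is \emph{well-positioned} if $f$ is differentiable at $p_v-p_w$ for each edge $vw$. The \emph{rigidity matrix} $R(G,p)$ then has a row for each edge $vw$, with $Df(p_v-p_w)$ in the $d$ columns for $v$, its negative in the columns for $w$, and zeros elsewhere. We write $r_X(G)$ for the maximum of the ranks of these matrices, and $G$ is \emph{independent} in $X$ if $r_X(G)=|E|$.

Let $\g$ be the Lie algebra of the group of linear isometries of $X$. The kernel of $R(G,p)$ contains the \emph{trivial flexes} $u_v=Ap_v+b$, with $A\in\g$ and $b\in X$. The graph $G$ is \emph{rigid} in $X$ if for some well-positioned $p$ the kernel contains nothing else. It is \emph{minimally rigid} if it is rigid and independent.

For $F\subseteq E$ let $V(F)$ be the set of vertices incident to $F$. The graph $G$ is \emph{$(a,b)$-sparse} if $|F|\leq a|V(F)|-b$ for all nonempty $F\subseteq E$, and it is \emph{$(a,b)$-tight} if also $|E|=a|V|-b$. By the theorem of Nash-Williams \cite{nw}, the $(d,d)$-tight graphs are the edge-disjoint unions of $d$ spanning trees.

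\begin{lemma}\label{l:generic}
The rank $r_X(G)$ is attained at a well-positioned placement lying outside any given proper algebraic subset of $X^V$.
\end{lemma}

\begin{proof}
A finite convex function is differentiable almost everywhere, and its derivative is continuous on the set where it exists \cite[Theorem 25.5]{roc}. So almost every placement near to one of maximum rank is well-positioned and of maximum rank. A proper algebraic subset has measure zero.
\end{proof}

\subsection{The envelope matrix}

\begin{definition}
A \emph{tangent field} for $X$ is a polynomial map $\rho:X\to X$ such that $Df(z)\rho(z)=0$ at each point $z$ where $f$ is differentiable. The set of tangent fields is denoted $\V(X)$.

A \emph{smooth point} is a point $z_0\neq 0$ near which $f$ is $C^\infty$. A polynomial map $\rho$ is \emph{formally tangent} at $z_0$ if the Taylor series of $Df(z)\rho(z)$ at $z_0$ is zero. The set of these maps is denoted $\V(X,z_0)$. The point $z_0$ is \emph{faithful} if $\V(X,z_0)=\V(X)$.
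\end{definition}

Note that $\g\subseteq\V(X)\subseteq\V(X,z_0)$. If $f$ is analytic on the connected set $X\setminus\{0\}$ then every nonzero point is faithful, by the identity theorem.

Let $\V$ be one of $\V(X)$ and $\V(X,z_0)$. It spans a subspace of $\bR(z)^d$, where $\bR(z)$ is the field of rational functions on $X$. Choose a basis $n_1,\dots,n_k$ for the space of covectors over $\bR(z)$ which annihilate this subspace. By clearing denominators we may take the $n_i$ to be polynomial.

\begin{definition}
Let the coordinates of the points $p_v$ be indeterminates. The \emph{envelope matrix} of $G$ for $\V$ has $k$ rows for each edge $vw$. The $i$th of these has $n_i(p_v-p_w)$ in the columns for $v$, its negative in the columns for $w$, and zeros elsewhere. For $F\subseteq E$ we write $\tau_\V(F)$ for the rank, over $\bR(p)$, of the rows belonging to the edges of $F$. We write $\tau_X$ for $\tau_{\V(X)}$.
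\end{definition}

The span of the $k$ rows for an edge does not depend on the choice of the basis $n_i$, and so neither does $\tau_\V$.

\begin{lemma}\label{l:upper}
For every normed space $X$ and every $F\subseteq E$ we have $r_X(G)\leq |E\setminus F|+\tau_X(F)$.
\end{lemma}

\begin{proof}
Let $\rho_1,\dots,\rho_{d-k}\in\V(X)$ be linearly independent over $\bR(z)$. By Lemma \ref{l:generic} there is a placement $p$ of maximum rank such that, at each edge vector $z=p_v-p_w$, the vectors $\rho_j(z)$ are independent and the covectors $n_i(z)$ are independent. The $n_i(z)$ then span the annihilator of the $\rho_j(z)$, and this annihilator contains $Df(z)$. So the rows of $R(G,p)$ for $F$ lie in the span of the envelope rows for $F$, evaluated at $p$. This span has dimension at most $\tau_X(F)$.
\end{proof}

\section{Formal placements and the key lemma}

In this section $z_0$ is a smooth point and $\V=\V(X,z_0)$. We choose coordinates $z=(\sigma,\eta)\in\bR\times\bR^{d-1}$ in which $z_0=(1,0)$, and we write $\zeta=\eta/\sigma$. Since $f$ is even and homogeneous,
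\begin{equation}\label{e:homog}
Df(\sigma,\eta)=\operatorname{sign}(\sigma)\,Df(1,\zeta)
\end{equation}
whenever $\sigma\neq0$ and $\zeta$ is small. Let $a$ be the Taylor series of $Df(1,\zeta)$ at $\zeta=0$. This is a covector with entries in $\bR[[\zeta]]$.

\subsection{The non-algebraic part of the derivative}
Let $L=\bR(\zeta)$, which we regard as a subfield both of $\bR(z)$ and of the fraction field of $\bR[[\zeta]]$. Let
\[
\T=\{\rho\in L^d: a\rho=0\}.
\]

\begin{lemma}\label{l:dehomog}
A polynomial vector field with homogeneous parts $\rho^{(m)}$ lies in $\V$ if and only if $\rho^{(m)}(1,\zeta)\in\T$ for all $m$. In particular $\V$ and $\T$ span the same subspace of $\bR(z)^d$.
\end{lemma}

\begin{proof}
The functions $\sigma,\zeta$ are local coordinates at $z_0$. By \eqref{e:homog} the Taylor series of $Df(z)\rho(z)$ in these coordinates is the finite sum $\sum_m\sigma^m\,a\,\rho^{(m)}(1,\zeta)$. This is zero if and only if each term is zero. For the last assertion, note that any element of $\T$ may be cleared of denominators and then homogenised.
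\end{proof}

We may therefore compute $\tau_\V$ using a basis $n_1,\dots,n_k$ for the annihilator of $\T$ over $L$. We take one with entries in $\bR[\zeta]$.

\begin{lemma}\label{l:coefficients}
There are series $h,c_1,\dots,c_k\in\bR[[\zeta]]$, with $h\neq0$, such that
\begin{equation}\label{e:expand}
h\,a=c_1n_1+\dots+c_kn_k,
\end{equation}
and $c_1,\dots,c_k$ are linearly independent over $L$.
\end{lemma}

\begin{proof}
The covector $a$ annihilates $\T$. So it is a linear combination of the $n_i$ over the fraction field of $\bR[[\zeta]]$, and clearing denominators gives \eqref{e:expand}. Suppose that $\sum\lambda_ic_i=0$ with $\lambda_i\in L$. Since the $n_i$ are independent there is $\rho\in L^d$ with $n_i\rho=\lambda_i$ for all $i$. Then $h\,a\rho=0$ and so $\rho\in\T$. Thus $\lambda_i=n_i\rho=0$ for all $i$.
\end{proof}

\subsection{Shrinking an edge}
We consider placements which are infinitesimally close to the line through $z_0$. Write $p_v=(t_v,y_v)$, where $t_v$ is an indeterminate and $y_v$ is a $(d-1)$-tuple of indeterminates. For $F\subseteq E$ define the rings
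\[
S(F)=\bR[\,t_v,\ (t_x-t_{x'})^{-1}: v\in V,\ xx'\in F\,],\qquad A(F)=S(F)[[y]],
\]
where $y$ denotes all the variables $y_v$. These are integral domains. For an edge $e=vw$ let
\[
\zeta_e=\frac{y_v-y_w}{t_v-t_w}.
\]
This has no constant term as a series in $y$. So if $c\in\bR[[\zeta]]$ then $c(\zeta_e)$ is a well-defined element of $A(F)$ for every $F$ containing $e$.

In an actual placement the series $c(\zeta_e)$ carry information only when the points are much closer to the line than they are to each other. However, their coefficients are rational functions of the $t_v$, and so in a formal identity we are free to bring the ends of any one edge together.

\begin{lemma}\label{l:key}
Let $e\in E$ and let $\phi_1,\dots,\phi_k\in A(E\setminus\{e\})$ satisfy
\begin{equation}\label{e:relation}
\phi_1c_1(\zeta_e)+\dots+\phi_kc_k(\zeta_e)=0 .
\end{equation}
Then $\phi_1=\dots=\phi_k=0$.
\end{lemma}

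\begin{proof}
Let $e=vw$. In place of $t_v$ and $y_v$ we use the variables $\sigma=t_v-t_w$ and $\eta=y_v-y_w$, so that $\zeta_e=\eta/\sigma$. Let $K$ be the field $\bR(t_x:x\neq v)$.

Since $G$ is simple, every other edge at $v$ has the form $vx$ with $x\neq w$. For such an edge $t_v-t_x=\sigma+(t_w-t_x)$ is invertible in $K[[\sigma]]$. Thus expansion in powers of $\sigma$ gives an embedding of $S(E)$ in $K((\sigma))$ which takes $S(E\setminus\{e\})$ into $K[[\sigma]]$.

The series $c_i(\eta/\sigma)$ do not involve the variables $y_x$ with $x\neq v$. We may therefore consider separately the coefficient in \eqref{e:relation} of each monomial in these variables. So it is enough to treat a relation
\[
\sum_i\phi_i(\sigma,\eta)\,c_i(\eta/\sigma)=0
\]
in $K((\sigma))[[\eta]]$, in which each $\phi_i$ lies in $K[[\sigma,\eta]]$.

Let $\phi_i^{(m)}$ be the homogeneous part of $\phi_i$ of degree $m$ in $(\sigma,\eta)$. The substitution $\eta=\sigma\zeta$ is an isomorphism from $K((\sigma))[[\eta]]$ to $K((\sigma))[[\zeta]]$, and it turns the relation into the identity
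\[
\sum_{m\geq0}\sigma^m\sum_i\phi_i^{(m)}(1,\zeta)\,c_i(\zeta)=0
\]
in $K[[\sigma,\zeta]]$. So for each $m$ the inner sum is zero.

Now each $\phi_i^{(m)}(1,\zeta)$ is a \emph{polynomial} in $\zeta$, with coefficients in $K$, while $c_i$ has real coefficients. Applying an $\bR$-linear functional $K\to\bR$ to the coefficients of the inner sum gives a linear relation between the $c_i$ over $\bR[\zeta]$. By Lemma \ref{l:coefficients} this relation is trivial. Since the functional is arbitrary, $\phi_i^{(m)}(1,\zeta)=0$. A homogeneous polynomial of given degree is determined by its restriction to $\sigma=1$. So $\phi_i^{(m)}=0$ for all $i$ and $m$.
\end{proof}

\begin{cor}\label{c:products}
For $F\subseteq E$ the $k^{|F|}$ products
\[
c_j=\prod_{e\in F}c_{j(e)}(\zeta_e),\qquad j:F\to\{1,\dots,k\},
\]
are linearly independent over $\bR(t,y)$.
\end{cor}

\begin{proof}
We use induction on $|F|$, the empty case being trivial. Suppose that $\sum_j\lambda_jc_j=0$. We may assume that the $\lambda_j$ are polynomials. Fix $e\in F$ and let
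\[
\phi_i=\sum_{j\,:\,j(e)=i}\lambda_j\prod_{e'\in F\setminus\{e\}}c_{j(e')}(\zeta_{e'}).
\]
Then $\phi_i\in A(E\setminus\{e\})$ and \eqref{e:relation} holds. By the key lemma each $\phi_i$ is zero. By the induction hypothesis each $\lambda_j$ is zero.
\end{proof}

\section{The rank formula}

We use Rado's theorem in the following form \cite{rado}, \cite[Section 11.2]{ox}. Let $(B_e)_{e\in E}$ be a finite family of finite sets of vectors. Then the largest size of a linearly independent family which takes at most one vector from each $B_e$ is
\begin{equation}\label{e:rado}
\min_{F\subseteq E}\Big(|E\setminus F|+\dim\operatorname{span}\bigcup_{e\in F}B_e\Big).
\end{equation}

\begin{thm}\label{t:general}
Let $z_0$ be a smooth point of $X$ and let $\V=\V(X,z_0)$. Then
\[
r_X(G)\geq\min_{F\subseteq E}\big(|E\setminus F|+\tau_\V(F)\big).
\]
If $z_0$ is faithful then equality holds, and conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{t:main} are equivalent.
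\end{thm}

\begin{proof}
Let $r$ be the minimum on the right hand side. We use the coordinates and the basis $n_i$ of Section 3. By \eqref{e:rado} there is a set $F$ of $r$ edges, and a map $j_0:F\to\{1,\dots,k\}$, such that the envelope rows given by the covectors $n_{j_0(e)}(\zeta_e)$, for $e\in F$, are linearly independent. Fix $r$ columns on which these rows have nonzero determinant.

For each map $j:F\to\{1,\dots,k\}$ let $\Delta_j\in\bR(t,y)$ be the determinant, on the same columns, of the rows given by the covectors $n_{j(e)}(\zeta_e)$. Let $\Delta\in A(E)$ be the corresponding determinant for the covectors $a(\zeta_e)$. By \eqref{e:expand} and multilinearity,
\[
\Delta\prod_{e\in F}h(\zeta_e)=\sum_j\Delta_j\prod_{e\in F}c_{j(e)}(\zeta_e).
\]
Since $\Delta_{j_0}\neq0$, Corollary \ref{c:products} shows that the right hand side is nonzero. Thus $\Delta\neq0$.

Some coefficient of $\Delta$, as a series in $y$, is a nonzero rational function of $t$. Choose distinct real values for the $t_v$ at which this coefficient is nonzero. For all small real $y$ the placement $p_v=(t_v,y_v)$ is well-positioned, and the minor of $R(G,p)$ on the rows $F$ and the chosen columns is a smooth function of $y$. By \eqref{e:homog} its Taylor series at $y=0$ is $\pm\Delta(t,y)$, which is not zero. So the minor is nonzero for some small $y$, and $r_X(G)\geq r$.

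If $z_0$ is faithful then $\tau_\V=\tau_X$, and Lemma \ref{l:upper} gives equality. It follows that (i) and (ii) are equivalent. The equivalence of (ii) and (iii), for any choice of the basis $n_i$, is a case of \eqref{e:rado}.
\end{proof}

Since an analytic norm has faithful points, the proof of Theorem \ref{t:main} is complete.

The right hand side of \eqref{e:rank} is the rank function of the matroid induced by the polymatroid $\tau_X$. We refer to this as the \emph{rigidity matroid} of $X$.

\begin{cor}
{\rm(i)} Let $X$ and $Y$ be analytic normed spaces on the same vector space, with $\V(X)\subseteq\V(Y)$. Then every graph which is independent in $Y$ is independent in $X$.

{\rm(ii)} There are only countably many classes of graphs which occur as the class of independent graphs of an analytic normed space.
\end{cor}

\begin{proof}
In (i) we have $\tau_X\geq\tau_Y$. For (ii), note that the polynomial covectors $n_i$ are specified by finitely many real coefficients. Whether a minor of an envelope matrix vanishes depends only on the ideal of polynomial relations over $\bQ$ between these coefficients. A polynomial ring over $\bQ$ in finitely many variables has countably many ideals.
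\end{proof}

\section{The tangent fields of some explicit norms}

\subsection{Norms built from quadratic forms}
Let $Q_1,\dots,Q_m$ be nonzero positive semidefinite quadratic forms, no two of them proportional, whose sum is positive definite. For $1\leq p<\infty$ consider the norm
\begin{equation}\label{e:quadratic}
f=\big(Q_1^{p/2}+\dots+Q_m^{p/2}\big)^{1/p}.
\end{equation}
Say that $p$ is \emph{admissible} if it is not an even integer and if also, when some $Q_i$ has rank one, it is not an integer.

\begin{prop}\label{p:quadratic}
Let $f$ be as in \eqref{e:quadratic}, with $p$ admissible. Then any point $z_0$ at which all the $Q_i$ are positive is faithful. The annihilator of $\V(X)$ is spanned, over $\bR(z)$, by $DQ_1,\dots,DQ_m$.
\end{prop}

\begin{proof}
Near $z_0$ we have $Q_i^{p/2-1}=P_i^{\gamma_i}$, where $P_i$ is an irreducible real polynomial and $\gamma_i$ is not an integer. Indeed, if $Q_i$ has rank at least two we take $P_i=Q_i$ and $\gamma_i=p/2-1$, while if $Q_i$ has rank one we take $P_i=\sqrt{Q_i}$ and $\gamma_i=p-2$. No two of the $P_i$ are proportional.

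We claim that the functions $P_i^{\gamma_i}$ are linearly independent over $\bR(z)$. If not, take a relation $\sum_{i\in I}h_i=0$, with $h_i=\lambda_iP_i^{\gamma_i}$ and $0\neq\lambda_i\in\bR(z)$, for which $I$ is as small as possible. It has at least two terms, say those with indices $1$ and $2$. The logarithmic differentials
\[
\theta_i=\frac{dh_i}{h_i}=\gamma_i\frac{dP_i}{P_i}+\frac{d\lambda_i}{\lambda_i}
\]
are rational, and $\sum_{i\in I}(\theta_i-\theta_1)h_i=0$. Minimality gives $\theta_1=\theta_2$. However, the forms $dP/P$, for non-proportional irreducible polynomials $P$, are linearly independent over $\bR$, and each $d\lambda_i/\lambda_i$ is an integer combination of them. So the coefficient of $dP_1/P_1$ is an integer in $\theta_2$ but not in $\theta_1$. This proves the claim.

Where all the $Q_i$ are positive, $f$ is analytic and $Df$ is a positive multiple of $\sum_i Q_i^{p/2-1}DQ_i$. By the claim, a polynomial field $\rho$ is formally tangent at $z_0$ if and only if $DQ_i\,\rho=0$ identically for each $i$. Such a field satisfies $Df\,\rho=0$ on the dense set where all the $Q_i$ are positive. By the continuity of $Df$ on its domain it is a tangent field. Both assertions follow.
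\end{proof}

It follows that the hypothesis of Theorem \ref{t:counts}(a) holds whenever the covectors $DQ_i(z)$ span the dual space at some point $z$. This is so for every subspace of real $\ell_p^m$, with $p$ not an integer. It is also so for the analytic norm
\[
f(z)=\sum_{i=1}^d\Big(\sum_{j=1}^d b_{ij}z_j^2\Big)^{1/2}
\]
where $(b_{ij})$ is any invertible matrix with positive entries.

For an example of type (b), let the $Q_i$ be a basis for the Hermitian forms on $\bC^n$ which consists of positive definite forms, and take $p=1$. At each $z\neq0$ the covectors $DQ_i(z)$ span the annihilator of $iz$. So the tangent fields are the multiples of $iz$.

We write $\R_d$ for the generic rigidity matroid of Euclidean $d$-space, and $r_d$ for its rank function.

\begin{cor}\label{c:union}
Let $X$ be the $\ell_p$-sum of Euclidean spaces of dimensions $d_1,\dots,d_m$, with $p$ admissible. Then the rigidity matroid of $X$ is the matroid union $\R_{d_1}\vee\dots\vee\R_{d_m}$.
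\end{cor}

\begin{proof}
Take $Q_i$ to be the squared Euclidean norm of the $i$th component. The envelope matrix for the basis $DQ_i$ is block diagonal, and its blocks are the generic Euclidean rigidity matrices. Thus $\tau_X=r_{d_1}+\dots+r_{d_m}$, and \eqref{e:rank} is the rank formula for the union \cite[Section 11.3]{ox}.
\end{proof}

When each $d_i$ is at most $3$, this corollary and the results of \cite{lam,cjt,jt} give a combinatorial formula for the rank.

\subsection{Perturbations}
The next proposition shows that the hypotheses of Theorem \ref{t:counts}(a) and (b) fail at only finitely many points of any segment of norms which ends at one of the analytic examples above, provided that the other end has a smooth point and, in case (b), is a complex norm.

\begin{prop}
Let $f$ and $g$ be norms on $\bR^d$ with a common smooth point $z_0$. Suppose that every field which is formally tangent at $z_0$ for $g$ is also formally tangent there for $f$. Then for all but at most $d$ values of $\epsilon>0$ the norms $f+\epsilon g$ and $g$ have the same formally tangent fields at $z_0$.
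\end{prop}

\begin{proof}
With the notation of Section 3, the series $a_f$ and $a_g$ define $L$-linear maps from $L^d/\T_g$ to the fraction field of $\bR[[\zeta]]$. The map $a_g$ is injective, so it has an $L$-linear left inverse $\pi$. The determinant of $\pi a_f+\epsilon I$ is a monic polynomial in $\epsilon$ of degree at most $d$. Where it is nonzero the map $a_f+\epsilon a_g$ is injective, and so $\T_{f+\epsilon g}=\T_g$. Lemma \ref{l:dehomog} completes the proof.
\end{proof}

\section{Counting characterisations}

We need two classical results. The first is the form of Laman's theorem due to Lov\'asz and Yemini \cite{ly}: for nonempty $F$, the rank $r_2(F)$ is the minimum of $\sum_i(2|V(F_i)|-3)$ over the partitions of $F$ into nonempty sets $F_i$.

The second is Whiteley's theorem on parallel redrawings \cite[Section 8.2]{whi}. Let $p$ be generic in $\bR^d$, and consider the system which requires $x_v-x_w$ to be parallel to $p_v-p_w$ for each $vw\in F$. Its rank is the largest size of a $(d,d+1)$-sparse subset of the multigraph having $d-1$ copies of each edge of $F$.

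\begin{proof}[Proof of Theorem \ref{t:counts}]
In each case $X$ has a faithful point. In (a) this is because $\V(X,z_0)=0$, in (b) it is because $iz$ is a tangent field, and in (c) it is by Proposition \ref{p:quadratic}. So, by Theorem \ref{t:general}, $G$ is independent if and only if $|F|\leq\tau_X(F)$ for all $F\subseteq E$. Let $b$ be $d$, $d+1$ or $3n$ in the three respective cases. We show first that this condition is equivalent to $(d,b)$-sparsity.

(a) Here $k=d$ and the $n_i$ may be taken to be the coordinate covectors. Thus $\tau_X(F)=d(|V(F)|-c)$, where $c$ is the number of connected components of $(V(F),F)$. The equivalence follows on summing over the components.

(b) The envelope system requires $u_v-u_w$ to be a real multiple of $i(p_v-p_w)$. On putting $u_v=ix_v$ it becomes the parallel redrawing system. The translations and $x=p$ are solutions, and so $\tau_X(F)\leq d|V(F)|-d-1$ for nonempty $F$. Thus an independent graph is $(d,d+1)$-sparse. Conversely, if $G$ is $(d,d+1)$-sparse then each $F\subseteq E$ is itself a sparse subset of the multigraph in Whiteley's theorem. Hence $\tau_X(F)\geq|F|$.

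(c) By the proof of Corollary \ref{c:union} we have $\tau_X=n\,r_2$. Since $r_2(F)\leq2|V(F)|-3$ for nonempty $F$, an independent graph is $(2n,3n)$-sparse. Conversely, let $G$ be $(2n,3n)$-sparse and take a partition of $F$ which attains $r_2(F)$. Then
\[
|F|=\sum_i|F_i|\leq n\sum_i\big(2|V(F_i)|-3\big)=\tau_X(F).
\]

It remains to determine the trivial flexes. The elements of $\g$ are linear tangent fields. So $\g=0$ in (a), and $\g$ consists of the real multiples of $z\mapsto iz$ in (b). In (c) a linear tangent field $A$ satisfies $\operatorname{Re}\,\overline{z_j}(Az)_j=0$ for all $z$ and $j$, and so $\g$ consists of the diagonal matrices with imaginary entries. In each case $d+\dim\g=b$. Also, since $|V|\geq2$, the trivial flexes have dimension exactly $b$ for placements outside a proper algebraic set. They never have greater dimension. It follows from Lemma \ref{l:generic} that $G$ is rigid if and only if $r_X(G)=d|V|-b$. Thus $G$ is minimally rigid if and only if it is $(d,b)$-tight.
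\end{proof}

In particular, in a $3$-dimensional space of type (a) the count decides the minimal rigidity of a partially triangulated surface of any genus, with any number of holes. There is no counterpart of the flexible two-holed torus of \cite{ckp}.

Finally, we record what is left open. Formula \eqref{e:rank} is a tautology when $k=1$, that is, when the normal direction to the sphere is a rational function of position. This is the case for Euclidean space and for $\ell_p^d$ with $p$ an even integer, and we obtain nothing new for these spaces. For $1<k<d$ the formula is effective only when $\tau_X$ can be computed, as it was above. Also, polyhedral spaces, and the spaces $\ell_p^d$ with $p$ odd, have no faithful point, and for these Theorem \ref{t:general} gives only a lower bound. What Theorem \ref{t:counts}(a) does show is that if some $(d,d)$-tight graph fails to be minimally rigid in a normed space, then every smooth point of its norm admits a nonzero formally tangent polynomial vector field.

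\end{document}
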